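# Short Proofs of the Predictive Properties of Monotone Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hutter's theorem on the predictor $m=2^{-Km}$ says that $m$ learns every computable sequence, possibly slowly, but can fail under noise, although it is very close to Solomonoff's prior $M$. We give a short, self-contained proof of all parts of this theorem. A padding lemma replaces the block code and the martingale argument used for general losses. A compactness argument shows that the posterior does not converge. For the one-way-input machines for which the theorem is stated, a short recursion shows that $M/m$ is unbounded, a fact previously imported from a difficult theorem of Gács. One part becomes stronger: with two actions, a loss ratio arbitrarily close to $2$ occurs with probability $1$, in place of $\sqrt2$ with probability $\frac12$.

**Keywords.** Sequence prediction; monotone complexity; Solomonoff's prior; minimum description length; self-optimization.

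## 1 Introduction

A sequence can be predicted from all programs that reproduce its past, or from the shortest one alone. The first method uses Solomonoff's prior $M$, whose posterior converges in every computable environment [Sol78]. The second uses $m=2^{-Km}$, where $Km$ is monotone complexity. The two priors are close [ZL70, Lev73], though not within a constant factor [Gác83, Day11].

Hutter [Hut03, Hut06] showed that they nevertheless predict very differently. His main result, Theorem 6 of [Hut06], settles eight properties of $m$, labelled $(o)$–$(vii)$. Later work treats two-part MDL [PH04] and the prediction of selected bits by $M$ [BK26]. We know of no later, shorter proof of the theorem itself.

**Aim and conclusion.** We prove the whole theorem from the definitions. The only outside result used is the strong law of large numbers. Four arguments carry the simplification.

- *The gap between $m$ and $M$.* Hutter cites Gács's theorem, whose known proofs analyse an intricate allocation game [Gác83, Day11, SUV17]. We keep their idea of recursively forcing waste in subtrees. On a one-way input tape, a newly found program cannot reuse the weight of earlier ones, and this reduces the analysis to one inequality.
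- *General losses.* Hutter builds a block code, a matching measure and a decoder, and then applies martingale convergence. We write down the complexity function we want and realize it by padding. The environment becomes i.i.d.
- *Non-convergence.* All posterior values lie in a compact set of rationals, so irrational probabilities cannot be approached.
- *Two actions.* Long runs of one symbol force $m$ to overestimate that symbol.

We also include short proofs of the classical coding bounds. The parts that were already short in [Hut06] are essentially unchanged, and are credited where they occur.

**Contents.** Section 2 fixes notation. Section 3 proves three lemmas. Section 4 states and proves the theorem, with Hutter's labels. Section 5 lists what remains open.

## 2 Notation and Setup

**Strings.** The alphabet $\mathcal X$ has $N\ge2$ symbols, including $0$ and $1$. We write $|x|$ for length, $\epsilon$ for the empty string, $x_{1:n}=x_1\dots x_n$ and $x_{<t}=x_{1:t-1}$. Sums over $\bar x_t$ range over the symbols other than $x_t$. Logarithms are binary.

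**Asymptotics.** A property holds for *almost all*, *most* or *many* $t$ if the number of $t\le n$ that have it is, respectively, $n-O(1)$, $n-o(n)$, or at least $cn$ for some $c>0$ and all large $n$. A function $f$ *dominates* $g$ if $f\ge cg$ for some constant $c>0$.

**Machines.** As in [Hut06, Sec. 3] and [LV08, Def. 4.5.2], a monotone machine $T$ has a one-way binary input tape, a one-way output tape over $\mathcal X$, and work tapes. It need not halt. We call $p$ a *minimal program* for $x$ if $T$ has read exactly $p$ when it finishes printing $x$. The only minimal program for $\epsilon$ is $\epsilon$. The *weight* of $p$ is $2^{-|p|}$.

Let $Km_T(x)$ be the least length, and $M_T(x)$ the total weight, of the minimal programs for $x$. A machine $U$ is *universal* if for every $T$ there is a word $w$ such that $U$ on $wp$ simulates $T$ on $p$. For such a $U$ put
$$Km=Km_U,\qquad m=2^{-Km},\qquad M=M_U,\qquad KM=-\log M.$$
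Then $Km\le Km_T+O(1)$ and $M$ dominates $M_T$. Also $0<m\le M$ and $Km(x)=O(|x|+1)$. Statements hold for every universal $U$ unless a machine is constructed.

The conditional versions $Km_|(x|y)$ and $m_|=2^{-Km_|}$ are defined in the same way, for machines with $y$ on an extra tape. A sequence is *computable* if $Km(x_{1:\infty}):=\sup_nKm(x_{1:n})$ is finite.

**Environments.** An environment is a measure $\mu$, and $\mu(x)$ is the probability that the sequence starts with $x$. For computable $\mu$, let $K(\mu)$ be the length of a shortest self-delimiting program for it. As in [Hut06], we use Levin's form of Martin-Löf randomness: $\omega$ is *$\mu$-random* if $M(\omega_{1:n})=O(\mu(\omega_{1:n}))$. A *semimeasure* satisfies $\rho(\epsilon)\le1$ and $\sum_{e\in\mathcal X}\rho(xe)\le\rho(x)$. *Enumerable* means lower semicomputable.

**Predictors.** Put $\rho(x|y)=\rho(yx)/\rho(y)$ and $m_{norm}(a|x)=m(a|x)/\sum_e m(e|x)$. Given actions $y\in\mathcal Y$ and losses $\ell_{ey}\in[0,1]$, the predictor $\Lambda_\rho$ chooses an action $y_t$ that minimizes $\sum_e\rho(e|x_{<t})\ell_{ey}$. Its expected loss is
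$$l_t^{\Lambda_\rho}=\sum_e\mu(e|x_{<t})\,\ell_{ey_t}.$$
Minima over $\mathcal Y$ of nonnegatively weighted losses are assumed to be attained. Ties may be broken in any way. A loss is *non-degenerate* if no single action is optimal for every symbol. A predictor is *self-optimizing* if its expected loss minus $l_t^{\Lambda_\mu}$ tends to $0$.

## 3 Basic Properties of $M$ and $m$

A minimal program for $x$ is *seen by time $\tau$* if $U$, run on it, finishes printing $x$ within $\tau$ steps. These programs form a computable finite list. Let $M_\tau(x)$ be their total weight, so that $M_\tau$ increases to $M$.

**Lemma 1 (Kraft inequality).** *If $Q$ is a prefix-free set of extensions of $z$, then*
$$\sum_{x\in Q}m(x)\le\sum_{x\in Q}M(x)\le M(z)\le1,\qquad\sum_{x\in Q}M_\tau(x)\le M_\tau(z)\le1.$$

**Proof.** The minimal programs for $x$ are prefix-free. So $M(x)$ is the probability that $U$, fed with fair coin flips, prints $x$, and $M_\tau(x)$ is the probability that it does so within $\tau$ steps. For $x\in Q$ these events are disjoint, and each implies the corresponding event for $z$. ∎

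In particular $M$ is an enumerable semimeasure, and $Km(x)\ge1$ for $x\ne\epsilon$.

**Lemma 2 (Coding; Levin).** *Let $\mu$ be a computable measure.*

(a) $Km(x)\le-\log\mu(x)+K(\mu)+O(1)$ *for all $x$.*

(b) *With $\mu$-probability at least $1-2^{-j}$, we have $Km(x_{1:n})>-\log\mu(x_{1:n})-j$ for all $n$.*

**Proof.** (a) This is arithmetic coding. Put $I_\epsilon=[0,1]$, and split each $I_z$ into consecutive intervals $I_{ze}$ of length $\mu(ze)$. A machine reads a program for $\mu$ and treats the remaining input as the binary expansion of a real $\xi$.

Suppose it has read $n$ bits of $\xi$ and printed $z$. It approximates $\xi$ and the endpoints of each $I_{ze}$ within $2^{-n}$. If, for some $e$, the approximation of $\xi$ lies between those of the endpoints and more than $2^{1-n}$ from both, it prints $e$ and repeats the test. Otherwise it reads another bit.

Whenever $e$ is printed, $\xi$ is interior to $I_{ze}$. If $\xi$ is the midpoint of $I_x$, every symbol of $x$ passes its test once $2^{2-n}<\mu(x)/2$. So $x$ is printed after at most $4-\log\mu(x)$ bits of $\xi$.

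(b) The prefix-minimal strings with $\mu(x)\le2^{-j}m(x)$ form a prefix-free set. By Lemma 1 their total $\mu$-probability is at most $2^{-j}$. ∎

**Lemma 3 (Padding).** *Let $U'$ be universal, with complexity $Km'$. Let $g\ge Km'$ be computable, integer-valued, and nondecreasing under extension of strings. For every $s\ge1$ there is a universal $U$ with*
$$Km(x)=\min\{1+g(x),\;s+Km'(x)\}\qquad(x\ne\epsilon).$$

**Proof.** Let $V$ simulate $U'$ with one change. Before printing the last symbol of an output $z$, it reads ahead, if necessary, until it has read $g(z)$ bits. It buffers the extra bits for $U'$. Since $g$ is nondecreasing, $Km_V=\max\{Km',g\}=g$ on nonempty strings. Let $U$ run $V$ after the input prefix $0$, run $U'$ after the prefix $1^s$, and print nothing otherwise. ∎

## 4 Predictive Properties of $m=2^{-Km}$

We first summarize the result, and then state and prove it part by part.

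**Corollary 4 (Properties of $m$).** *The function $m$ agrees with $M$ within a constant factor along each sequence that is random for a computable measure. It dominates all computable measures, is monotone and enumerable, and is not a semimeasure. The chain rule is exact for $m(\cdot|\cdot)$ and holds to logarithmic order for $m_|$. Convergence and self-optimization hold in computable deterministic environments, and can fail in computable probabilistic ones.*

Along a sequence we write $\Delta_t=Km(x_{1:t})-Km(x_{<t})$. A program that prints $x_{1:t}$ also prints $x_{<t}$, so
$$\Delta_t\in\{0,1,2,\dots\},\qquad m(x_t|x_{<t})=2^{-\Delta_t},\qquad\sum_{t\le n}\Delta_t=Km(x_{1:n}).\tag{1}$$

### 4.0 Proximity

**Theorem 5(o).**

- (1) *If $\omega$ is $\mu$-random for a computable $\mu$, then $Km(\omega_{1:n})\le KM(\omega_{1:n})+c_\omega$ for some $c_\omega$ and all $n$.*
- (2) $KM(x)\le Km(x)\le KM(x)+2\log Km(x)+O(1)$ *for $x\ne\epsilon$.*
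- ¬(3) *For every $c$, infinitely many $x$ satisfy $Km(x)-KM(x)\ge c$.*

**Remarks.** Lines 1 and 2 are due to Levin, and their proofs are standard [Lev73, ZL70, SUV17].

Line 3 is due to Gács, who proved it for a more liberal kind of machine. There a program may be announced after some of its extensions, and so may add little new weight. Our argument uses the one-way tape of Section 2 and does not reprove Gács's result for those machines. No other part depends on line 3, except the negative half of $(i_2)$.

**Proof $(o_1)$.** By Lemma 2(a) and randomness, $Km(\omega_{1:n})\le-\log\mu(\omega_{1:n})+O(1)\le KM(\omega_{1:n})+O(1)$.

**$(o_2)$.** Given $j$, enumerate the strings with $M(x)>2^{-j}$ and keep a list of pairwise incomparable ones, as follows. Ignore a new string if it is a prefix of an entry. If it extends an entry, replace that entry by it. Otherwise append it to the list.

By Lemma 1 the list has fewer than $2^j$ entries. A machine given $j$ and a $j$-bit list position prints that entry as it grows. Hence $M(x)>2^{-j}$ implies $Km(x)\le j+2\log j+O(1)$. Take $j=\lfloor KM(x)\rfloor+1\le2Km(x)$.

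**$\neg(o_3)$.** We place a few tokens on strings, computably, so that some $x$ has many tokens on its extensions but no short program. Fix $k\ge1$ and put $\delta=1/(k\,(k+1)!)$. The following procedures share a clock $\tau$, which starts at $0$.

> $P_0(x)$: Place one token on $x$ and return.
>
> $P_i(x)$, for $i\ge1$: Call a minimal program for $x$ *heavy* if its weight is at least $\delta\,i\cdot i!$. Run $P_{i-1}$ on $x1,\,x01,\,x001,\dots$ in turn. After each subcall, stop making subcalls if a heavy program has been seen by time $\tau$, or if the subcalls have placed at least $i\cdot i!$ tokens in total. Then advance $\tau$ until a heavy program has been seen, and return.

By induction, every call places at least one token and makes finitely many subcalls. Also $P_i$ places at most $(i+1)!$ tokens: fewer than $i\cdot i!$ before its last subcall, and at most $i!$ during it.

*Claim: if $P_i(x)$ returns at time $\tau$, having placed $w$ tokens, then $M_\tau(x)\ge i\delta w/2$.*

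This is trivial for $i=0$. For $i\ge1$, write $w=w'+w''$, where $w''\le i!$ counts the tokens of the last subcall and $w'<i\cdot i!$. By induction and Lemma 1, the programs for $x$ seen when the earlier subcalls had finished have total weight at least $(i-1)\delta w'/2$. None of them is heavy, since another subcall followed. (If there was no earlier subcall, then $w'=0$ and we count no programs.) The heavy program therefore adds its full weight:
$$M_\tau(x)\;\ge\;\frac{(i-1)\delta w'}2+\delta\,i\cdot i!\;\ge\;\frac{(i-1)\delta w'}2+\frac{\delta w'}2+\frac{i\delta w''}2\;=\;\frac{i\delta w}2.$$
This proves the claim.

Now run $P_k$ on $1,01,001,\dots$ in turn. By the claim and Lemma 1, the calls that return place at most $2/(k\delta)=2(k+1)!$ tokens in total. So one call never returns, and at most $3(k+1)!$ tokens are ever placed. Within that call, some $P_i(x)$ waits forever. This $x$ has at least $i\cdot i!$ tokens on its extensions, and $m(x)<\delta\,i\cdot i!$.

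Let $T$ read $1^j0$, put $k=4^j$, and read a token number of $\lceil\log(3(k+1)!)\rceil$ bits. It then runs the above process and prints the string that receives this token. For the $x$ just found,
$$M_T(x)\;\ge\;2^{-j-1}\,\frac{i\cdot i!}{6(k+1)!}\;=\;\frac{2^j}{12}\,\delta\,i\cdot i!\;>\;\frac{2^j}{12}\,m(x).$$
Since $M$ dominates $M_T$ and $j$ is arbitrary, $M/m$ is unbounded. It is finite at each string, so it exceeds every bound at infinitely many strings. ∎

### 4.1 Universality

**Theorem 5(i).**

- (1) $Km(x)\le-\log\mu(x)+K(\mu)+O(1)$ *for every computable measure $\mu$.*
- (2) *$m$ dominates every computable measure, but not every enumerable semimeasure.*

**Proof.** Line 1 is Lemma 2(a), and it gives the first half of line 2. By $\neg(o_3)$, $m$ does not dominate $M$. ∎

### 4.2 Monotonicity

**Theorem 5(ii).** *$Km(xy)\ge Km(x)\in\mathbb N_0$, and $0<m(xy)\le m(x)\le m(\epsilon)=1$.*

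**Proof.** This follows from (1). ∎

### 4.3 Failure of the semimeasure property

**Theorem 5(iii).** *The inequality $\sum_em(x_{<t}e)>m(x_{<t})$ holds*

- ¬(1) *for almost all $t$, if $x_{1:\infty}$ is computable;*
- ¬(2) *for most $t$, if $Km(x_{1:t})=o(t)$.*

**Proof** (as in [Hut06]). It holds whenever $\Delta_t=0$, because $m$ is positive. By (1), at most $Km(x_{1:n})$ indices $t\le n$ have $\Delta_t\ne0$. ∎

### 4.4 Chain rule

**Theorem 5(iv).**

- (1) $0<m(x|y)=m(yx)/m(y)\le1$.
- ¬(2) *There are $x,y$ with $m(yx)\ne m_|(x|y)\,m(y)$. Equality fails even up to a constant factor.*
- ¬(3) $Km(yx)=Km_|(x|y)+Km(y)\pm O(\log n)$, *where $n=|xy|+2$.*

**Proof.** Line 1 restates $(ii)$. For line 2, both $m(0^r)$ and $m_|(1|0^r)$ are bounded below by a positive constant, while $m(0^r1)\to0$ by Lemma 1.

For "$\le$" in line 3, a machine reads $|y|$ and simulates $U$ until $|y|$ symbols have been printed. It then runs the conditional machine on the remaining input, with these symbols as condition.

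For "$\ge$" we use the Kolmogorov–Levin counting argument. Put $k=Km(yx)=O(n)$. The strings $x'$ with $|x'|=|x|$ and $Km(yx')\le k$ can be enumerated from $y$, $|x|$ and $k$. By Lemma 1 there are at most $2^kM(y)$ of them. Describing $x$ by its rank in this enumeration gives
$$Km_|(x|y)\le k-KM(y)+O(\log n)\le k-Km(y)+O(\log n),$$
where the last step is $(o_2)$. ∎

### 4.5 Enumerability

**Theorem 5(v).** *$m$ is lower semicomputable and $Km$ is upper semicomputable.*

**Proof.** The largest weight of a minimal program for $x$ seen by time $\tau$ increases to $m(x)$. ∎

### 4.6 Convergence

**Theorem 5(vi).** *Put $S_n=\sum_{t\le n}\sum_{\bar x_t}m(\bar x_t|x_{<t})$.*

- (1) $\sum_{t\le n}|1-m(x_t|x_{<t})|\le\frac12Km(x_{1:n})$.
- (2) *$m(x_t|x_{<t})\ne1$ for at most $Km(x_{1:\infty})$ indices $t$.*
- (3) $S_n\le2^{Km(x_{1:n})}$.
- (4) $S_n=O(Km(x_{1:n})^3)$.
- ¬(5) *For every $s\ge1$ there are a universal $U$ and a sequence with $Km(x_{1:\infty})=s$ and $S_\infty\ge2^s-2$.*
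- ¬(6) *There are a computable i.i.d. measure $\mu$ and $\beta>0$ such that $m(e|x)$ and $m_{norm}(e|x)$ both differ from $\mu(e|x)$ by at least $\beta$, for all $x$ and $e$.*

**Remarks.** On a computable sequence, lines 1–4 give $m(x_t|x_{<t})\to1$ and $m(\bar x_t|x_{<t})\to0$. Line 6 excludes convergence to $\mu$ on every sequence. The proofs of lines 1–3 and 5 follow Hutter's.

**Proof $(vi_{1,2})$.** Use (1) and the inequality $1-2^{-\Delta}\le\Delta/2$ for integers $\Delta\ge0$.

**$(vi_{3,4})$.** The strings $x_{<t}\bar x_t$ form a prefix-free set. Since $m(x_{<t})\ge m(x_{1:n})$, Lemma 1 gives line 3.

For line 4, group the indices $t\le n$ by the value $k=Km(x_{<t})$. Let $z$ be the shortest prefix with this value. All strings $x_{<t}\bar x_t$ of the group extend $z$, so the group contributes at most $2^kM(z)=M(z)/m(z)$ to $S_n$. This equals $1$ for $k=0$, and is $O(k^2)$ otherwise, by $(o_2)$. Sum over $k\le Km(x_{1:n})$.

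**$\neg(vi_5)$.** Let $U$ first read $s$ bits, as a number $i$. If $i=0$, it prints $0^\infty$. If $1\le i\le2^s-2$, it prints $0^i1$. If $i=2^s-1$, it runs some universal machine on the remaining input. Then $Km(0^\infty)=s$, and $Km(0^i)=Km(0^i1)=s$ for $1\le i\le2^s-2$. Thus $m(1|0^i)=1$ for each of these $i$.

**$\neg(vi_6)$.** The set $D=\{0,1,\frac12,\frac14,\dots\}$ is compact, and hence so is $W=\{w\in D^{\mathcal X}:\max_ew_e=1\}$. The vector $m(\cdot|x)$ has entries in $D$, and dividing it by its largest entry gives a point of $W$. So all values of $m(e|x)$ and $m_{norm}(e|x)$ lie in
$$R=D\cup\Big\{w_a\Big/\sum_ew_e\;:\;w\in W,\ a\in\mathcal X\Big\}.$$
This is a compact set of rationals, so every irrational has positive distance from it. Take $\mu(e)=1/(\sqrt2N)$ for $e\ne0$, and give the remaining probability to $0$. All these probabilities are computable and irrational. ∎

### 4.7 Self-optimization

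**Theorem 5(vii).**

- (1) *In a computable deterministic environment $x_{1:\infty}$, we have $l_t^{\Lambda_m}-\min_y\ell_{x_ty}\to0$.*
- (2) *$\Lambda_m=\Lambda_{m_{norm}}$, when ties are broken alike.*
- ¬(3) *For $|\mathcal Y|\ge3$ and $1<c<\frac65$, there are $\ell$ and a computable $\mu$ with $l_t^{\Lambda_m}/l_t^{\Lambda_\mu}=c$ for all $t$.*
- ¬(4) *For $|\mathcal Y|\ge2$ and $1<c<2$, there are $\ell$ and a computable $\mu$ such that, with probability $1$, $l_t^{\Lambda_m}/l_t^{\Lambda_\mu}=c$ for many $t$.*
- ¬(5) *For every non-degenerate $\ell$ there are a computable i.i.d. $\mu$ and $c>1$ with the following property. For every $j$ there is a universal $U$ such that, with probability at least $1-2^{-j}$, $l_t^{\Lambda_m}/l_t^{\Lambda_\mu}\ge c$ for many $t$. In particular, the ratio then does not tend to $1$.*

**Remarks.** In [Hut06], line 4 has $c=\sqrt2-\varepsilon$ and probability at least $\frac12$. The example in line 3 is Hutter's. In line 5 we borrow from him the minimal set of conflicting symbols and the idea of a machine that delays its output.

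In lines 3 and 4 we describe an action by the pair $(\ell_{0y},\ell_{1y})$. Any further symbols get probability $0$ and loss $0$, and any further actions are copies of action $0$.

**Proof $(vii_{1,2})$.** For almost all $t$ we have $m(x_t|x_{<t})=1$. Comparing the action of $\Lambda_m$ with one that is optimal for $x_t$ then gives
$$0\le l_t^{\Lambda_m}-\min_y\ell_{x_ty}\le\sum_{\bar x_t}m(\bar x_t|x_{<t}),$$
and the right side tends to $0$ by $(vi_3)$. Line 2 holds because positive scaling preserves minimizers.

**$\neg(vii_3)$.** Let $\mu$ be Bernoulli with $\mu(1)=\frac25$. Let actions $0,1,2$ be $(0,1)$, $(\lambda,\lambda)$ and $(\frac23,0)$, where $\lambda=\frac2{5c}>\frac13$. Their expected losses are $\frac25$, $\lambda$ and $\frac25$.

Put $w_e=m(e|x_{<t})$. Since $w_1/w_0$ is a power of $2$, either $w_1\le w_0/2$ or $w_1\ge w_0$. In both cases
$$\min\{w_1,\tfrac23w_0\}\le\tfrac13(w_0+w_1)<\lambda(w_0+w_1).$$
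So $\Lambda_m$ never takes action $1$, and the ratio is $\frac25/\lambda=c$.

**$\neg(vii_4)$.** Choose an integer $k$ with $2-2^{1-k}>c$. Choose a rational $\theta>2^{-k}$ so close to $2^{-k}$ that $\lambda:=c\theta/(1-\theta)<2^{1-k}$. Let $\mu$ be Bernoulli with $\mu(1)=\theta$, and let actions $0,1$ be $(0,1)$ and $(\lambda,0)$. Their expected losses are $\theta$ and $c\theta$. Since $m(0|x_{<t})\le1$, the predictor $\Lambda_m$ takes action $1$ whenever $m(1|x_{<t})\ge2^{1-k}$.

By Lemma 2, almost every sequence has a constant $C$ with $|Km(x_{1:n})+\log\mu(x_{1:n})|\le C$ for all $n$. Across a run of $L$ ones, $Km$ therefore grows by at most $L\log(1/\theta)+2C$. For large $L$ this is less than $Lk$. So every such run contains an index with $\Delta_t\le k-1$, that is, with $m(1|x_{<t})\ge2^{1-k}$.

Almost surely, for every $L$, a fraction $\theta^L$ of the consecutive disjoint blocks of length $L$ consist of ones. Hence action $1$ is taken for many $t$.

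**$\neg(vii_5)$.** *The loss.* Put $r_{ey}=\ell_{ey}-\min_{y'}\ell_{ey'}\in[0,1]$. Replacing $\ell$ by this regret changes neither decisions nor differences of expected losses. By non-degeneracy there is an inclusion-minimal $S\subseteq\mathcal X$ with
$$\gamma:=\min_y\sum_{e\in S}r_{ey}>0.$$
Pick $b\in S$ and put $A=S\setminus\{b\}$. Then $A\ne\emptyset$, some action has zero regret on all of $A$, and $\gamma\le1$.

Choose an integer $d$ with $\eta:=N2^{-d}\le\gamma/6$. Let $\mu$ be i.i.d. with $\mu(e)=2^{-d}$ for $e\ne b$, so that $\mu(b)\ge1-\eta$. We will make $m$ favour $A$, although $b$ is by far the likeliest symbol.

*The machine.* Fix a universal $U'$ and put $h(x)=\lceil-\log\mu(x)\rceil$. By Lemma 2(a), $Km'\le h+c_0$ for some integer $c_0\ge0$. Let $f(x)\in\{0,1,2\}$ be the least number of symbols that must be appended to $x$ to make it end in two symbols of $A$. Define
$$g(x)=h(x)+d\,f(x)+c_0.$$
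Appending a symbol of $A$ raises $h$ by exactly $d$ and lowers $f$ by at most $1$. Appending any other symbol raises $h$ by between $0$ and $d$, and makes $f=2$. So $g$ is nondecreasing, and $g(xe)\le h(x)+3d+c_0$ for all $e$. Moreover, if $x$ ends in a symbol of $A$, then
$$g(xa)=h(x)+d+c_0\quad(a\in A),\qquad g(xe)\ge h(x)+2d+c_0\quad(e\notin A).\tag{2}$$

Take $U$ from Lemma 3 with $s=j+3d+c_0+1$. By Lemma 2(b) for $U'$, with probability at least $1-2^{-j}$ every prefix $x$ of the sequence has $Km'(x)\ge h(x)-j$. On this event, for all such $x$ and all symbols $e$,
$$s+Km'(xe)\;\ge\;s+Km'(x)\;\ge\;h(x)+3d+c_0+1\;\ge\;1+g(xe).$$
Hence $Km(xe)=1+g(xe)$.

*The decision.* On the same event, suppose $x_{t-1}\in A$. Almost surely this happens for many $t$. By (2), the weights $m(\cdot|x_{<t})$ can be scaled to equal $1$ on $A$ and to be at most $2^{-d}$ elsewhere.

An action with zero regret on $A$ then has weighted regret at most $\eta$. So the action $y$ chosen by $\Lambda_m$ satisfies $\sum_{a\in A}r_{ay}\le\eta$, which forces $r_{by}\ge\gamma-\eta$. An action that is optimal for $b$ has $\mu$-expected regret at most $\eta$. Therefore
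$$l_t^{\Lambda_m}-l_t^{\Lambda_\mu}\;\ge\;(1-\eta)(\gamma-\eta)-\eta\;\ge\;\gamma-3\eta\;\ge\;\gamma/2.$$
Finally $0<l_t^{\Lambda_\mu}\le1$, because $\mu$ has full support and $\ell$ is non-degenerate. So the ratio is at least $c=1+\gamma/2$. ∎

## 5 Outlook and Open Problems

**All machines and all losses.** Part $\neg(vii_4)$ covers every machine for certain losses, and $\neg(vii_5)$ covers every non-degenerate loss for certain machines. Hutter's question whether both can be arbitrary is not settled here. The run argument does not reach the binary error loss. A symbol of probability below $\frac12$ costs more than one bit per occurrence, so its runs force no overestimate.

**Off-sequence speed.** Our proof of $(vi_4)$ bounds each complexity level separately, using the worst case of $M/m$. A bound linear in $Km$ would need an argument that combines the levels.

**More liberal machines.** The proof of $\neg(o_3)$ relies on a newly seen program contributing its full weight. It would be interesting to know whether a comparably short proof exists without this property.

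## References

[BK26] B. Bauwens and G. Kuznetsov. Solomonoff induction of selected bits and online classification. arXiv:2610.18632, 2026.

[Day11] A. R. Day. Increasing the gap between descriptional complexity and algorithmic probability. *Trans. Amer. Math. Soc.* 363:5577–5604, 2011.

[Gác83] P. Gács. On the relation between descriptional complexity and algorithmic probability. *Theoret. Comput. Sci.* 22:71–93, 1983.

[Hut03] M. Hutter. Sequence prediction based on monotone complexity. *Proc. COLT*, 2003. arXiv:cs/0306036.

[Hut06] M. Hutter. Sequential predictions based on algorithmic complexity. *J. Comput. System Sci.* 72:95–117, 2006. arXiv:cs/0508043.

[Lev73] L. A. Levin. On the notion of a random sequence. *Soviet Math. Dokl.* 14:1413–1416, 1973.

[LV08] M. Li and P. Vitányi. *An Introduction to Kolmogorov Complexity and Its Applications*. 3rd edition, Springer, 2008.

[PH04] J. Poland and M. Hutter. Convergence of discrete MDL for sequential prediction. *Proc. COLT*, 2004. arXiv:cs/0404057.

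[Sol78] R. J. Solomonoff. Complexity-based induction systems: comparisons and convergence theorems. *IEEE Trans. Inform. Theory* 24:422–432, 1978.

[SUV17] A. Shen, V. A. Uspensky and N. Vereshchagin. *Kolmogorov Complexity and Algorithmic Randomness*. American Mathematical Society, 2017.

[ZL70] A. K. Zvonkin and L. A. Levin. The complexity of finite objects and the development of the concepts of information and randomness by means of the theory of algorithms. *Russian Math. Surveys* 25(6):83–124, 1970.
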